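\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf The Exact Range of Gaussian Approximation for Non-Stationary Random Fields, with Application to Simultaneous Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
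\maketitle

\begin{abstract}
Simultaneous inference for a random field rests on a Gaussian approximation to many local weighted sums. Zhang and Zhou (2024) proved such an approximation for non-stationary fields on $\Z^2$ with $M>4$ moments and dependence decaying at polynomial rate $\alpha>3$, for fewer than $\K^{M/5}$ sums of bandwidth $\K$. This paper finds the exact range in which the approximation holds. For every dimension $d$, every $M>2$ and every $\alpha>d$, it holds over all rectangles when the number of windows is of smaller order than
\[
\min\big\{\K^{d(M/2-1)}(\log\K)^{M/2},\ \K^{M(\alpha-d)}\big\}.
\]
It fails for some field of the class as soon as the number of windows reaches a constant multiple of this quantity. The homogeneous version of the locally weighted multiplier bootstrap is shown to be consistent in the whole range.
\end{abstract}

\section{Introduction}\label{sec.intro}

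Measurements on a grid form a random field $\{X_i\}$ indexed by $i\in\Z^d$, whose variance and dependence often change from place to place. A confidence region for its mean that is valid at all locations at once requires the distribution of the largest of many local averages. \citet{ZZ} gave a Gaussian approximation to this distribution for a broad class of non-stationary, non-Gaussian fields on $\Z^2$. Their Theorem 1 assumes $M>4$ moments and a dependence measure decaying with exponent $\alpha>3$. It limits the number $V$ of averages of bandwidth $\K$ to
\begin{equation}\label{eq.old}
V=O(\K^{\alpha_V}),\qquad \alpha_V<\frac{M(\alpha-3)}{1+5(\alpha-3)}<\frac M5 .
\end{equation}
This restriction is costly in the most natural application.

\begin{example}\label{ex.grid}
Suppose a confidence region is wanted at every interior point of an $n\times n$ grid, so that $V\asymp n^2$. To make the bias negligible, \citet{ZZ} assume $\K^2\sqrt{\log\K}=o(n)$. Then $V\gg\K^4$, and \eqref{eq.old} forces $M>20$. The results below need only $n^2=o(\K^M(\log\K)^{M/2})$ when $\alpha>3-2/M$. So $M=4$ and $\alpha>5/2$ suffice, for instance with $n\asymp\K^2(\log\K)^{3/4}$.
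\end{example}

The purpose of this paper is to replace \eqref{eq.old} by a condition that cannot be improved. Divide the lattice into cubes of side $\K$, and let $W$ be the number of cubes that contain the centre of one of the averages. Thus $W\le V$, and $W$ is much smaller than $V$ on a dense grid. Put
\begin{equation}\label{eq.Wstar}
W^*=\min\big\{\K^{d(M/2-1)}(\log\K)^{M/2},\ \K^{M(\alpha-d)}\big\}.
\end{equation}
For all $M>2$ and $\alpha>d$, Theorem \ref{thm.GA} proves the Gaussian approximation when $W=o(W^*)$. Theorem \ref{thm.sharp} gives a counterexample when $W\ge cW^*$, for any $c>0$. In the setting of \citet{ZZ}, an exponent below $M/5$ therefore becomes $M-2$, with an additional factor $(\log\K)^{M/2}$.

The usual proof of such a result discards the large values and the long-range part of the data, and shows that the discarded part is uniformly $o(1/\sqrt{\log V})$. This cannot reach \eqref{eq.Wstar}, because near the threshold the discarded part may be almost as large as $\sqrt{\log V}$ in some windows. We allow such windows to exist and show that they do not decide whether the vector of averages lies in a given rectangle. This works when the disturbance originates in a small part of a window. Disturbances that involve a whole window are controlled by a tail inequality with a logarithmic gain (Lemma \ref{lem.tail}).

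On the methodological side, Theorem \ref{thm.boot} shows that the homogeneous bootstrap of \citet{ZZ} is consistent under the same conditions on $M$, $\alpha$ and $W$. Its variance bandwidth may be any power of $\K$ with exponent in $(0,1)$. Their result needs $M>4$, $\alpha>5$ and an exponent below $1/3-4\alpha_V/(3M)$.

\subsection{Literature Review}

For independent vectors, Gaussian approximation of maxima was developed by \citet{CCK13,CCK17} and \citet{CCKK22,CCKK26}. With $M$ moments and sample size $N$, the critical dimension is about $N^{M/2-1}$; see \citet{ZW} and \citet{KP}. Optimal growth conditions for independent vectors are studied by \citet{DL} and \citet{CD}. With $N=\K^d$ this is the exponent of the first term in \eqref{eq.Wstar}. The first counterexample in Theorem \ref{thm.sharp} is of the kind used in this literature.

For time series, the dependence measure is due to \citet{Wu05}. Nagaev-type inequalities based on a decomposition over scales of dependence were obtained by \citet{LXW} and \citet{WW}, and we use a spatial version of that decomposition. \citet{ZW} used such inequalities for Gaussian approximation of stationary series. The division into a weaker and a stronger dependence regime appears in their work, at the boundary that \eqref{eq.Wstar} gives for $d=1$. Their conditions are sharp up to logarithmic factors for independent data. See also \citet{CCW} and \citet{BKW}. \citet{CXZ} treat sparse non-stationary time series. They allow several window lengths and degenerate variances, two features not considered here.

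For random fields, the model goes back to \citet{EVW}, and \citet{KKS} treat irregularly spaced data with a spatial form of the dependent wild bootstrap of \citet{Shao}. \citet{BK} couple the rectangular partial sums of a stationary field on a cube of side $n$ with those of Gaussian white noise, with error $n^{\max\{d/M,(d-1)/2\}}$ times logarithmic factors. A pathwise statement of that kind is not implied by ours. If their error bound is used for maxima of local averages, it must be smaller than $\K^{d/2}$. This requires $W$ to be smaller than $\K^{d(M/2-1)}$ by a power of the logarithm, and also $\K^d\gg n^{d-1}$, which for $d=2$ excludes the bandwidths of Example \ref{ex.grid}. We know of no earlier result that determines the threshold up to a constant factor for this class of dependent data, even when $d=1$.

Section \ref{sec.method} recalls the estimator and the bootstrap. Section \ref{sec.model} describes the model and states the Gaussian approximation and its converse. Section \ref{sec.theory} applies them to estimation and the bootstrap. All proofs are in the appendices. Since the algorithm is unchanged, we refer to \citet{ZZ} for numerical experiments.

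\section{Methodology}\label{sec.method}

\subsection{Point estimation}

Write $|\cdot|$ for the maximum norm on $\Z^d$. We observe
\[
X_i=\mu(i/n)+\epsilon_i,\qquad i\in\prod_{l=1}^d\{1,\dots,n_l\},\qquad i/n=(i_1/n_1,\dots,i_d/n_d),
\]
where the noise $\epsilon_i$ has mean zero. Given a kernel $G$ and an integer bandwidth $\K$, put $g(h)=\prod_l G(h_l/\K)$ for $|h|\le\K$ and $g(h)=0$ otherwise. For $x\in[0,1]^d$ let $p(x)=(\lfloor n_lx_l\rfloor)_{l\le d}$. The Nadaraya--Watson estimator and its normalising constant are
\[
\widehat\mu(x)=\frac{\sum_i g(i-p(x))X_i}{\sum_h g(h)},\qquad s_\K=\frac{\sum_h g(h)}{(\sum_h g(h)^2)^{1/2}} .
\]
Let $\mathcal X$ be the set of locations of interest, which may be infinite. We assume $2\K+1\le p_l(x)\le n_l-2\K$ for all $x\in\mathcal X$ and all $l$. Let $p_1,\dots,p_V$ be the distinct values of $p(x)$ on $\mathcal X$, and set
\begin{equation}\label{eq.kernelweights}
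a_{i,v}=g(i-p_v)\Big/\Big(\sum_h g(h)^2\Big)^{1/2}.
\end{equation}

\subsection{The Locally Weighted Multiplier Bootstrap}

Let $K$ be a variance kernel and $\B$ its bandwidth, and put $\Lambda_{ij}=\prod_l K((i_l-j_l)/\B)$. The following is the homogeneous version of Algorithm 1 of \citet{ZZ}, written in its dependent wild bootstrap form.

\begin{algorithm}\label{alg}
\begin{enumerate}
\item Compute $\widehat\epsilon_i=X_i-\widehat\mu(i/n)$ at all sites within distance $\K$ of some $p_v$.
\item Independently of the data, draw a centred Gaussian field $(f_i)$ with $\E f_if_j=\Lambda_{ij}$, and compute $T^*=\max_v|\sum_i a_{i,v}f_i\widehat\epsilon_i|$.
\item Let $C^*_{1-a}$ be the $1-a$ quantile of $T^*$ given the data. Report the intervals $\widehat\mu(x)\pm C^*_{1-a}/s_\K$, $x\in\mathcal X$.
\end{enumerate}
\end{algorithm}

\section{The Non-stationary Random Field Model}\label{sec.model}

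Let $e_k$, $k\in\Z^d$, be independent random variables, not necessarily identically distributed, and let $(e_k^\dagger)$ be an independent copy of $(e_k)$. For a measurable function $F$ of $(e_k)$ and $S\subset\Z^d$, write $F^S$ for the value of $F$ after $e_k$ is replaced by $e_k^\dagger$ for all $k\in S$. Put $\F_S=\sigma(e_k:k\in S)$ and $\|F\|_q=(\E|F|^q)^{1/q}$.

Limits are taken as $\K\to\infty$. The field and the weights may depend on $\K$, while $d,M,\alpha$ and the constants $c_0,C_0>0$ are fixed. For $d=2$ the next definition is that of \citet{ZZ}, with $\epsilon_i=0$ outside the observed grid.

\begin{definition}\label{def.field}
A field $(\epsilon_i)_{i\in\Z^d}$ is $(M,\alpha)$-short range dependent if each $\epsilon_i$ is a measurable function of $(e_k)$, possibly a different one for each $i$, and for all $i,k$,
\[
\E\epsilon_i=0,\qquad \|\epsilon_i\|_M\le C_0,\qquad \|\epsilon_i-\epsilon_i^{\{k\}}\|_M\le C_0(1+|k-i|)^{-\alpha}.
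\]
\end{definition}

We begin with a concentration inequality. Burkholder's inequality gives the tail bound $C(\tau/t)^M$ for the function $F$ below. The lemma improves it by a logarithmic factor when no single variable has a large influence.

\begin{lemma}\label{lem.tail}
Let $M>2$, and let $F\in L^M$ be a function of countably many independent variables $e_k$. Put
\[
\tau^2=\sum_k\|F-F^{\{k\}}\|_M^2,\qquad \omega^M=\sum_k\|F-F^{\{k\}}\|_M^M .
\]
There are $C,\delta_0>0$, depending only on $M$, such that for $0<\delta\le\delta_0$ and all positive $t\ge\tau/\delta^2$,
\[
\P(F-\E F>t)\le \frac{C}{t^M}\left\{\frac{\tau^M}{(\log(1/\delta))^{M/2}}+\frac{\omega^M}{\delta^M}\right\}.
\]
\end{lemma}

This is an analogue for product measures of the Gaussian Sobolev embedding into $L^M(\log L)^{M/2}$ \citep{Adams}. Its proof combines the entropy method \citep{BLM} with the truncation argument for Sobolev inequalities described by \citet{BCLS}.

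Now consider linear forms $R_v=\sum_i a_{i,v}\epsilon_i$, $v=1,\dots,V$, with centres $p_v\in\Z^d$. Assume
\begin{equation}\label{eq.weights}
|a_{i,v}|\le C_0\K^{-d/2},\qquad a_{i,v}=0\ \text{ if }|i-p_v|>\K,\qquad V\le\K^{C_0}.
\end{equation}
The \emph{number of windows} $W$ is the number of cubes $\K j+\{0,\dots,\K-1\}^d$, $j\in\Z^d$, that contain at least one centre. Let $\xi=(\xi_v)$ be the centred Gaussian vector with the covariance matrix of $R=(R_v)$.

\begin{theorem}\label{thm.GA}
Let $(\epsilon_i)$ be $(M,\alpha)$-short range dependent with $M>2$ and $\alpha>d$. Suppose \eqref{eq.weights} holds and $\Var(R_v)\ge c_0$ for all $v$. If $W=o(W^*)$, with $W^*$ as in \eqref{eq.Wstar}, then
\[
\sup_{\mathcal I}|\P(R\in\mathcal I)-\P(\xi\in\mathcal I)|\to0,
\]
where $\mathcal I$ ranges over all products of $V$ closed intervals. In particular,
\begin{equation}\label{eq.kolm}
\sup_{x\in\R}\Big|\P\big(\max_v|R_v|\le x\big)-\P\big(\max_v|\xi_v|\le x\big)\Big|\to0 .
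\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm.GA} contains Theorem 1 of \citet{ZZ}. Their normalised weights satisfy \eqref{eq.weights}, and their lower bound on the eigenvalues of the covariance matrix of the field gives $\Var(R_v)\ge c_0$. For $d=2$,
\[
W^*=\begin{cases}\K^{M-2}(\log\K)^{M/2}, & \alpha>3-2/M,\\ \K^{M(\alpha-2)}, & 2<\alpha\le 3-2/M,\end{cases}
\]
for large $\K$. As an illustration, when $M=8$ and $\alpha=4$, condition \eqref{eq.old} asks for $\alpha_V<4/3$, while Theorem \ref{thm.GA} allows $V=o(\K^6\log^4\K)$.
\end{remark}

The next result shows that the condition on $W$ is necessary.

\begin{theorem}\label{thm.sharp}
Let $M>2$, $\alpha>d$, $c,C>0$ and $cW^*\le V\le\K^{C}$. Let $B_1,\dots,B_V$ be disjoint cubes of side $2\K+1$, and let $a_{i,v}=(2\K+1)^{-d/2}\1\{i\in B_v\}$, so that $W=V$. There is an $(M,\alpha)$-short range dependent field, whose covariance matrix has all eigenvalues at least $1$, for which the left side of \eqref{eq.kolm} exceeds $1/6$ for all large $\K$.
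\end{theorem}

\begin{remark}
The two terms in \eqref{eq.Wstar} correspond to two ways of failing. In the first, one observation is large enough to produce the maximum. In the second, the innovations are Gaussian, and a weak interaction across a whole window shifts its extreme values by about $1/\sqrt{\log V}$. Necessity refers to the class in Definition \ref{def.field}; a particular field may allow more windows.
\end{remark}

\section{Theory of Estimation and Bootstrap}\label{sec.theory}

We return to Section \ref{sec.method}. The quantities $R$, $\xi$ and $W$ now refer to the weights \eqref{eq.kernelweights}.

\medskip\noindent\textbf{Assumptions:}
\begin{enumerate}
\item $\mu$ is Lipschitz, $G:[-1,1]\to[0,\infty)$ is continuous with $G(0)=1$, and $\K^{1+d/2}\sqrt{\log\K}=o(\min_l n_l)$.
\item $W=o(W^*)$.
\item $(\epsilon_i)$ is $(M,\alpha)$-short range dependent with $M>2$ and $\alpha>d$, and $\Var(R_v)\ge c_0$ for all $v$.
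\item $K:\R\to[0,1]$ is even, positive definite, integrable and non-increasing on $[0,\infty)$, and $1-K(x)\le C_0|x|$. For some fixed $\nu>0$, $\K^{\nu}\le\B\le\K^{1-\nu}$.
\end{enumerate}

Assumption 4 covers the variance kernels of \citet{ZZ} and the Bartlett kernel. There is no condition on the number of locations, and Assumption 2 holds for every choice of $\mathcal X$ if $\prod_l n_l=o(\K^dW^*)$.

\begin{theorem}\label{thm.mu}
Under Assumptions 1 to 3, the statistic $T=s_\K\sup_{x\in\mathcal X}|\widehat\mu(x)-\mu(x)|$ satisfies $T=O_p(\sqrt{\log\K})$ and
\[
\sup_{z\in\R}\Big|\P(T\le z)-\P\big(\max_v|\xi_v|\le z\big)\Big|\to0 .
\]
\end{theorem}

Write $\P^*$ for probability conditional on the innovations $(e_k)$. For $T^*$ this is the same as conditioning on the data.

\begin{theorem}\label{thm.boot}
Under Assumptions 1 to 4,
\[
\sup_{z\in\R}\Big|\P^*(T^*\le z)-\P\big(\max_v|\xi_v|\le z\big)\Big|=o_p(1).
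\]
Consequently, for each $a\in(0,1)$, the intervals of Algorithm \ref{alg} cover $\mu$ simultaneously on $\mathcal X$ with probability tending to $1-a$.
\end{theorem}

\begin{remark}
Near the threshold, large observations can spoil the variance estimates in some windows. The proof of Theorem \ref{thm.boot} therefore does not rely on uniform consistency of the covariance estimator. We make no claim about the heterogeneous version of the algorithm in \citet{ZZ}, which divides by a power of the estimated variances.
\end{remark}

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\section{Preliminaries}

The letters $C,c$ denote positive constants that do not depend on $\K$, and inequalities involving $\K$ are asserted for large $\K$. Inequalities between vectors are coordinatewise. We write $\bar\Phi$ for the standard normal tail function. We use Bernstein's inequality in the form
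\[
\P(|S|>t)\le2\exp\{-t^2/(2\Var S+\zeta t)\}
\]
for a sum $S$ of independent centred variables bounded by $\zeta$. The first lemma collects three published results.

\begin{lemma}\label{lem.known}
Let $\xi$ be a centred Gaussian vector in $\R^V$ with variances in $[c,C]$. There is $C'$, depending only on $c$ and $C$, such that the following hold for all $y\in\R^V$.
\begin{enumerate}
\item[(i)] For $s>0$, $\P(\xi\le y+s)-\P(\xi\le y)\le C's\sqrt{\log(2V)}$.
\item[(ii)] If $\xi'$ is centred Gaussian and the covariance matrices of $\xi$ and $\xi'$ differ entrywise by at most $\Delta$, then $|\P(\xi'\le y)-\P(\xi\le y)|\le C'\Delta^{1/2}\log(2V)$.
\item[(iii)] If $S$ has the covariance matrix of $\xi$ and is a sum of $N$ independent centred vectors with coordinates bounded by $\zeta$, then $|\P(S\le y)-\P(\xi\le y)|\le C'\{\zeta^2\log^7(2VN)\}^{1/6}$.
\end{enumerate}
\end{lemma}

Part (i) is Nazarov's inequality \citep[Lemma A.1]{CCK17}. Part (ii) is Proposition 2.1 of \citet{CCKK22}. Part (iii) is Proposition 2.1 of \citet{CCK17}, applied to the summands multiplied by $\sqrt N$, with their parameter $B_n$ a constant multiple of $\zeta\sqrt N$.

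\begin{lemma}\label{lem.burk}
Let $q\ge2$, let $F\in L^q$ be a function of the $e_k$, and let $S$ be a set of indices. Then
\[
\tfrac12\|F-F^S\|_q\le\|F-\E(F\mid\F_{S^c})\|_q\le C_q\Big(\sum_{k\in S}\|F-F^{\{k\}}\|_q^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $F$ and $F^S$ have the same distribution given $\F_{S^c}$. For the second, reveal the variables $e_k$, $k\in S$, one at a time. The martingale difference belonging to $k$ is a conditional expectation of $F-F^{\{k\}}$. Apply the inequalities of Burkholder and Minkowski.
\end{proof}

The next lemma is a multiplicative form of anti-concentration. It uses the conditioning argument of \citet{CCK15}.

\begin{lemma}\label{lem.ratio}
Let $\xi$ be a centred Gaussian vector in $\R^V$ with variances at least $\sigma^2>0$. For $y\in\R^V$ and $s,z\ge0$,
\[
\P(\xi\not\le y-\sigma s)\le e^{s(s+z+1)}\,\P(\xi\not\le y)+Ve^{-z^2/2}.
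\]
\end{lemma}

\begin{proof}
Put $Z_v=\xi_v/\|\xi_v\|_2$ and $x_v=y_v/\|\xi_v\|_2$. Let $E_v$ be the event that $v$ is the smallest maximiser of $Z_j-x_j$. Then
\[
\P(\xi\not\le y-\sigma s)\le\sum_v\P(E_v,\,Z_v>x_v-s),\qquad \P(\xi\not\le y)=\sum_v\P(E_v,\,Z_v>x_v).
\]
A term of the first sum with $x_v>s+z$ is at most $e^{-z^2/2}$.

Suppose $x_v\le s+z$. Condition on the residuals $Z_j-\E(Z_jZ_v)Z_v$, which are independent of $Z_v$. Since $\E Z_jZ_v\le1$, the event $E_v$ then says that $Z_v$ lies in a half-line with some left endpoint $h\in[-\infty,\infty]$. Hence $\P(E_v,Z_v>x)=\E\bar\Phi(h\vee x)$ for every $x$. The numbers $h\vee(x_v-s)$ and $h\vee x_v$ either coincide or both lie in $[x_v-s,x_v]$. On this interval the normal hazard rate $-\bar\Phi'(x)/\bar\Phi(x)$ is at most $x_++1\le s+z+1$. So $\bar\Phi(h\vee(x_v-s))\le e^{s(s+z+1)}\bar\Phi(h\vee x_v)$. Sum over $v$.
\end{proof}

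\section{Proofs of theorems in Section \ref{sec.model}}

\begin{proof}[Proof of Lemma \ref{lem.tail}]
Assume $\E F=0$ and $0<\tau<\infty$, as otherwise there is nothing to prove. Put $\pi(s)=\P(F>s)$ and $\psi(s)=s^M\pi(s)$. By Lemma \ref{lem.burk}, $\psi(s)\le C\tau^M$. Fix $s\ge\tau/\delta$. Then $\pi(s)\le C\delta^M\le\delta^2$ if $\delta_0$ is small. Let
\[
h=\min\{(F-s)_+/s,\,1\},\qquad \Psi=(h+\delta)^2,\qquad h_k=h^{\{k\}},\qquad \Psi_k=\Psi^{\{k\}}.
\]
We bound $\Ent\Psi=\E[\Psi\log(\Psi/\E\Psi)-\Psi+\E\Psi]$ from both sides.

The integrand is non-negative, $\E\Psi\le\delta^2+4\pi(s)\le5\delta^2$, and $\Psi\ge1$ on $\{F>2s\}$. For $\delta\le1/(5e)$ it follows that
\[
\Ent\Psi\ge\pi(2s)\{\log(1/(5\delta^2))-1\}\ge\pi(2s)\log(1/\delta).
\]

Entropy is sub-additive over independent variables \citep[Chapter 4]{BLM}. This extends to countably many variables by martingale convergence, since $\delta^2\le\Psi\le4$. Applying Jensen's inequality in each coordinate gives
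\[
\Ent\Psi\le\sum_k\E\big[(\Psi-\Psi_k)\log(\Psi/\Psi_k)\,\1\{h>h_k\}\big].
\]
If $0<h-h_k\le\delta$, then $\Psi-\Psi_k\le3(h-h_k)(h_k+\delta)$ and $\log(\Psi/\Psi_k)\le2(h-h_k)/(h_k+\delta)$. In this case the integrand is at most $6s^{-2}(F-F^{\{k\}})^2\1\{F>s\}$. If $h-h_k>\delta$, the integrand is at most $16\log(1/\delta)$, and $|F-F^{\{k\}}|>\delta s$. By the inequalities of H\"older and Markov,
\[
\Ent\Psi\le6\tau^2s^{-2}\pi(s)^{1-2/M}+16\log(1/\delta)\,\omega^M(\delta s)^{-M}.
\]

Combining the two bounds and using Young's inequality,
\[
\psi(2s)\le\frac{C\tau^2\psi(s)^{1-2/M}}{\log(1/\delta)}+\frac{C\omega^M}{\delta^M}
\le\frac{\psi(s)}2+\frac{C\tau^M}{(\log(1/\delta))^{M/2}}+\frac{C\omega^M}{\delta^M}.
\]
Write $t=2^js_0$ with $s_0\in[\tau/\delta,2\tau/\delta)$, so that $2^{-j}<2\delta$, and iterate from $s_0$. The initial term contributes at most $2\delta\psi(s_0)\le C\tau^M(\log(1/\delta))^{-M/2}$.
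\end{proof}

For the remaining proofs put
\[
\ell=\log\K,\quad b=C_0\K^{-d/2},\quad \beta=\alpha-d,\quad \gamma_1=d(M/2-1),\quad \gamma_2=M\beta,\quad \gamma=\gamma_1\wedge\gamma_2 .
\]
Thus $W^*=\min\{\K^{\gamma_1}\ell^{M/2},\K^{\gamma_2}\}\le\K^\gamma\ell^{M/2}$. Divide the indices $v$ into $W$ \emph{groups} $w$, according to the cube of side $\K$ that contains $p_v$. The weights of group $w$ are supported in the concentric cube $\Pi_w$ of side $3\K$.

\subsection{A bounded approximation}\label{sec.light}

Below, $m$ ranges over $1,2,4,\dots$. A dyadic cube of side $m$ is a set $B=mj+\{0,\dots,m-1\}^d$ with $j\in\Z^d$, and $B^+$ is the concentric cube of side $3m$. Let $B_m(i)$ be the dyadic cube of side $m$ containing $i$, and define
\[
\epsilon_{i,m}=\E(\epsilon_i\mid\F_{B_m(i)^+}),\qquad Y_{i,1}=\epsilon_{i,1},\qquad Y_{i,m}=\epsilon_{i,m}-\epsilon_{i,m/2}\quad(m\ge2).
\]
The sets $B_m(i)^+$ increase with $m$ and contain all sites within distance $m$ of $i$. Lemma \ref{lem.burk} and the conditional Jensen inequality give
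\begin{equation}\label{eq.Y}
\|\epsilon_i-\epsilon_{i,m}\|_M+\|Y_{i,m}\|_M\le Cm^{d/2-\alpha},\qquad \|Y_{i,m}-Y_{i,m}^{\{k\}}\|_M\le C(1+|k-i|)^{-\alpha}.
\end{equation}
If each $Z_i$ is centred and $\F_{B_m(i)^+}$-measurable, then each is correlated with at most $(5m)^d$ of the others. Hence, for real numbers $c_i$,
\begin{equation}\label{eq.var}
\Var\Big(\sum_ic_iZ_i\Big)\le(5m)^d\sum_ic_i^2\|Z_i\|_2^2 .
\end{equation}

Fix $\rho\in(0,1/16]$, and let $r$ be the power of two in $[\K^\rho,2\K^\rho)$. Call the dyadic cubes of side $r^2$ \emph{blocks}. They are fixed in the lattice and shared by all the forms. Call a site $i$ \emph{good} if $B_r(i)^+$ is contained in the block of $i$. Each $\Pi_w$ has at most $C\K^d/r$ sites that are not good. Set
\[
\bar Y_{i,m}=Y_{i,m}\1\{|Y_{i,m}|\le r\}-\E\big[Y_{i,m}\1\{|Y_{i,m}|\le r\}\big]\quad\text{if $i$ is good and $m\le r$},
\]
and $\bar Y_{i,m}=0$ otherwise. Define
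\[
\tilde Y_{i,m}=Y_{i,m}-\bar Y_{i,m},\qquad \bar\epsilon_i=\sum_m\bar Y_{i,m},\qquad L_v=\sum_ia_{i,v}\bar\epsilon_i .
\]
Then $|\tilde Y_{i,m}|\le|Y_{i,m}|+\E|Y_{i,m}|$ and $|\bar\epsilon_i|\le2r^2$, and $\bar\epsilon_i$ depends only on the innovations in the block of $i$. So $L=(L_v)$ is a sum over blocks of independent centred vectors, with coordinates bounded by
\begin{equation}\label{eq.bounded}
2br^{2d+2}\le C\K^{-1/4}.
\end{equation}
Summing the standard deviations given by \eqref{eq.Y} and \eqref{eq.var} over $m$, we get
\begin{equation}\label{eq.varbar}
\Var\Big(\sum_ic_i\bar\epsilon_i\Big)+\Var\Big(\sum_ic_i\epsilon_i\Big)\le C\sum_ic_i^2 .
\end{equation}

Put $\sigma_{m,v}^2=m^d\sum_ia_{i,v}^2\|\tilde Y_{i,m}\|_2^2$. For good $i$ and $m\le r$ we have $\|\tilde Y_{i,m}\|_2^2\le r^{2-M}\|Y_{i,m}\|_M^M\le Cr^{2-M}m^{d-2\alpha}$. Therefore $\sigma_{m,v}^2\le Cm^{-2\beta}(r^{2-M}+r^{-1})$ for $m\le r$, and $\sigma_{m,v}^2\le Cm^{-2\beta}$ for $m>r$. Fix $\lambda>0$ such that
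\begin{equation}\label{eq.lambda}
\lambda\le\rho\min\{\beta,\,1/2,\,M/2-1\},\qquad (M+1)\lambda<\min\{\gamma/2,\,\rho\},
\end{equation}
and put $\theta=\K^{-\lambda}$. Then
\begin{equation}\label{eq.sigma}
\|R_v-L_v\|_2\le C\sum_m\sigma_{m,v}\le C\theta .
\end{equation}

Let $\bar\xi$ be the centred Gaussian vector with the covariance matrix of $L$. By \eqref{eq.varbar} and \eqref{eq.sigma}, this matrix differs entrywise from that of $R$ by at most $C\theta$. If $\Var(R_v)\ge c_0$, the variances of $\bar\xi$ therefore lie in $[c_0/2,C]$. At most $CW\K^d$ blocks contribute to $L$, so Lemma \ref{lem.known} and \eqref{eq.bounded} give
\begin{equation}\label{eq.light}
\sup_y|\P(L\le y)-\P(\bar\xi\le y)|\le\K^{-\rho},\qquad \sup_y|\P(\bar\xi\le y)-\P(\xi\le y)|\to0 .
\end{equation}
The same bounds hold for subvectors, by letting coordinates of $y$ tend to infinity.

\subsection{The remainder}

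We include multipliers, so that the next result also serves for the bootstrap. Let $f=(f_i)$ be independent of $(e_k)$ and $(e_k^\dagger)$, with $|f_i|\le\ell$ and $\|f_i\|_M\le C$. The choice $f_i\equiv1$ is written $f=1$. Define
\[
D_w(f)=\max_{v\in w}\Big|\sum_ia_{i,v}f_i(\epsilon_i-\bar\epsilon_i)\Big| .
\]
The proposition does not use the lower bound on $\Var(R_v)$. Its constants may depend on $\eta$ and $\kappa$, but not on $w$.

\begin{proposition}\label{prop}
Fix $\eta,\kappa\in(0,1)$. For each group $w$ there are an event $E_w\in\F_{\Z^d}$ and a family $\mathcal A_w$ of at most $C\K^d$ events, each determined by the innovations in a cube of side at most $3\kappa\K$, with the following properties. Writing $A_w$ for the union of the events in $\mathcal A_w$,
\begin{enumerate}
\item[(i)] $\P(E_w)+\sum_{A\in\mathcal A_w}\P(A)\le\K^{-\gamma+(M+1)\lambda}$;
\item[(ii)] $\P(D_w(f)>\eta\sqrt\ell\,)\le C/W^*$;
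\item[(iii)] $\P(D_w(f)>\eta/\sqrt\ell,\ A_w^c\cap E_w^c)\le C/W^*$;
\item[(iv)] $\P(D_w(1)>\eta/\sqrt\ell,\ A_w^c)\le C/W^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the events.} Let $m_*$ be the power of two in $(\kappa\K/2,\kappa\K]$. Let $\mathcal D$ be the family of dyadic cubes $B$ of side $m_B\le m_*$ that meet $\Pi_w$. At most $C(\K/m)^d$ of them have side $m$. For $B\in\mathcal D$ put
\[
U_B(f)=b\sum_{i\in B}|f_i|\,|Y_{i,m_B}|,\qquad U_B=U_B(1),\qquad A_B=\{U_B>\theta\}\in\F_{B^+}.
\]
By \eqref{eq.Y}, $\|U_B\|_M\le Cbm_B^{d/2-\beta}$. Moreover
\[
\Xi:=\sum_{B\in\mathcal D}\big(bm_B^{d/2-\beta}\big)^M\le C\K^{-\gamma_1}\sum_{m\le\K}m^{\gamma_1-\gamma_2}.
\]
The right side is at most $C\K^{-\gamma_1}$ if $\gamma_1<\gamma_2$, and at most $C\K^{-\gamma_2}\ell$ otherwise. Since $M>2$, in both cases
\begin{equation}\label{eq.Xi}
\Xi\le C\K^{-\gamma}\ell,\qquad \Xi\le C\ell^{M/2}/W^* .
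\end{equation}
In particular $\E U_B\le C\Xi^{1/M}\le\theta$.

Let $\mathcal D_*$ consist of the boundedly many cubes of side $m_*$ in $\mathcal D$. For $B\in\mathcal D_*$ put
\[
F_B(f)=b\sum_{i\in B}|f_i|\,|\epsilon_i-\epsilon_{i,m_*}|,\qquad F_B=F_B(1),\qquad H(f)=\sum_{B\in\mathcal D_*}F_B(f).
\]
By \eqref{eq.Y},
\begin{equation}\label{eq.H}
\|H(f)\|_M\le C\K^{-\beta}.
\end{equation}
Define the $\F_{B^+}$-measurable variables $\bar F_B=\E(F_B\mid\F_{B^+})$ and
\[
z_k=\E\big(|F_B-F_B^{\{k\}}|^M\mid\F_{B^+}\big)^{1/M},\qquad \tau_B^2=\sum_{k\notin B^+}z_k^2,\qquad \omega_B^M=\sum_{k\notin B^+}z_k^M .
\]
For $k\notin B^+$, resampling $e_k$ leaves $\epsilon_{i,m_*}$ unchanged for all $i\in B$. Hence $\|z_k\|_M\le Cbm_*^d\dist(k,B)^{-\alpha}$, where $\dist(k,B)>m_*$. Summing over $k$, with Minkowski's inequality in $L^{M/2}$ for $\tau_B^2$, gives
\begin{equation}\label{eq.tau}
\|\tau_B\|_M+\|\bar F_B\|_M\le C\K^{-\beta},\qquad \E\omega_B^M\le C\K^{-\gamma_1-\gamma_2}.
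\end{equation}

Let $\mathcal A_w$ consist of the events $A_B$, $B\in\mathcal D$, and the events $A_B^*=\{\tau_B+\bar F_B>\theta\}$, $B\in\mathcal D_*$. Let $E_w=\{H(1)>\theta\}$. Markov's inequality and \eqref{eq.Xi}--\eqref{eq.tau} bound the left side of (i) by $C\K^{-\gamma}\ell\theta^{-M}$. This proves (i).

\medskip\emph{Step 2: a pathwise bound.} Put $J=\sum_{B\in\mathcal D}(U_B(f)-\ell\theta)_+$. We claim that, outside an event of probability at most $1/W^*$,
\begin{equation}\label{eq.path}
D_w(f)\le\theta^{1/2}+J+H(f).
\end{equation}
For $v\in w$ let $S_{B,v}=\sum_{i\in B}a_{i,v}f_i\tilde Y_{i,m_B}$. Since $r\le m_*$,
\[
\Big|\sum_ia_{i,v}f_i(\epsilon_i-\bar\epsilon_i)\Big|\le\Big|\sum_{B\in\mathcal D}S_{B,v}\Big|+H(f).
\]
Let $S^\circ_{B,v}$ be the point of $[-2\ell\theta,2\ell\theta]$ nearest to $S_{B,v}$. We have $|S_{B,v}|\le U_B(f)+\ell\,\E U_B\le U_B(f)+\ell\theta$, and so
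\[
|S_{B,v}-S^\circ_{B,v}|\le(U_B(f)-\ell\theta)_+\le\ell(U_B-\theta)_+ .
\]
Thus replacing each $S_{B,v}$ by $S^\circ_{B,v}$ changes the sum by at most $J$.

Condition on $f$. Each $S_{B,v}$ is centred, so $\sum_B|\E(S^\circ_{B,v}\mid f)|\le C\ell\theta^{1-M}\Xi\le\theta$. The cubes of side $m$ split into $3^d$ classes, in each of which the sets $B^+$ are disjoint. Within a class the variables $S^\circ_{B,v}$ are independent. By the Cauchy--Schwarz inequality and \eqref{eq.sigma}, their variances sum to at most $\ell^2\sigma_{m,v}^2\le C\ell^2\theta^2$. By Bernstein's inequality, their centred sum exceeds $\ell^3\theta$ in absolute value with probability at most $2e^{-c\ell^2}$. There are at most $C\ell$ classes in all, and at most $\K^{C_0}$ indices $v$. A union bound and $C\ell^4\theta\le\theta^{1/2}$ prove \eqref{eq.path}.

On $A_w^c$ we have $J=0$, and on $E_w^c$ we have $H(f)\le\ell\theta$. Hence (iii) follows.

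\medskip\emph{Step 3: the tail of $J$.} Bounding each scale separately would lose too much when $\gamma_1=\gamma_2$, so we resample instead. Let $A=\bigcup_{B\in\mathcal D}A_B$. Fix $B\in\mathcal D$ of side $m$, and let $A^{(B)}$ be the event $A$ evaluated after resampling the innovations in $B^+$. It has probability $\P(A)$ and is independent of $A_B$. Put
\[
\Gamma_B=b\sum_{m'\ge m}\ \sum_{i\in\Z^d}|f_i|\,\big|Y_{i,m'}-Y_{i,m'}^{B^+}\big| .
\]
If $J>0$, then some $A_B$ occurs. Choose such a cube $B$ with the smallest side. Smaller cubes contribute nothing to $J$. If $A^{(B)}$ does not occur, every resampled $U_{B'}(f)$ is at most $\ell\theta$, and therefore $J\le\Gamma_B$. Consequently, for $t>0$,
\begin{equation}\label{eq.Jsplit}
\P(J>t)\le\sum_{B\in\mathcal D}\big\{\P(\Gamma_B>t)+\P(A_B)\P(A)\big\}.
\end{equation}

Let $\varrho_i=\max\{m,\dist(i,B^+)\}$. For $m'\ge m$,
\[
\|Y_{i,m'}-Y_{i,m'}^{B^+}\|_M\le C\min\{(m')^{d/2-\alpha},\ m^{d/2}\varrho_i^{-\alpha}\}.
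\]
The first bound is from \eqref{eq.Y}. It implies the second when $\varrho_i=m$. When $\varrho_i>m$, the second follows from Lemma \ref{lem.burk} and \eqref{eq.Y}. Choose $s\in(0,1)$ with $\alpha(1-s)>d$, and bound the minimum by the geometric mean with weights $s$ and $1-s$. Summing over $m'$ and then over $i$, and using the independence of $f$, we get
\[
\|\Gamma_B\|_M\le Cb\,m^{d/2-\alpha}\sum_{i\in\Z^d}(m/\varrho_i)^{\alpha(1-s)}\le Cb\,m^{d/2-\beta}.
\]
By \eqref{eq.Jsplit} and (i),
\[
\P(J>t)\le C\Xi t^{-M}+\K^{-2\gamma+2(M+1)\lambda}.
\]
Take $t=\eta\sqrt\ell/3$. By \eqref{eq.Xi} and \eqref{eq.lambda}, the right side is at most $C/W^*$. By \eqref{eq.H}, also $\P(H(f)>t)\le C\K^{-\gamma_2}\le C/W^*$. Together with \eqref{eq.path} this proves (ii).

\medskip\emph{Step 4: the largest scale.} Let $f=1$. Suppose that $A_w^c$ occurs, that \eqref{eq.path} holds, and that $D_w(1)>\eta/\sqrt\ell$. Then $F_B-\bar F_B>c/\sqrt\ell$ for some $B\in\mathcal D_*$. Apply Lemma \ref{lem.tail} to $F_B$ conditionally on $\F_{B^+}$, with $\delta=\theta^{1/4}$ and $t=c/\sqrt\ell$. This is allowed outside $A_B^*$, where $\tau_B/\delta^2\le\theta^{1/2}\le t$. Taking expectations and using \eqref{eq.tau},
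\begin{align*}
\P\big(F_B-\bar F_B>c/\sqrt\ell,\ (A_B^*)^c\big)&\le C\ell^{M/2}\big\{\K^{-\gamma_2}\ell^{-M/2}+\K^{-\gamma_1-\gamma_2+M\lambda/4}\big\}\\
&\le C\K^{-\gamma_2}\le C/W^* .
\end{align*}
This proves (iv).
\end{proof}

\subsection{Proof of Theorem \ref{thm.GA}}\label{sec.mainproof}

After adjoining the forms $-R_v$, which does not change $W$, it suffices to treat the sets $\{x:x\le y\}$, $y\in\R^V$. By \eqref{eq.light} we may replace $\xi$ by $\bar\xi$. Take $\rho=1/16$.

Fix $\varepsilon\in(0,1)$, and suppose first that $\P(\bar\xi\le y)\ge\varepsilon$. All estimates below are uniform over such $y$. For $\eta\in(0,1)$ put
\[
t=\eta\sqrt\ell,\qquad u=\eta/\sqrt\ell,\qquad \phi_w(x)=\max_{v\in w}(x_v-y_v).
\]
In this proof the constant $C_1$ does not depend on $\eta$, $\kappa$ or $\varepsilon$.

\medskip\emph{Step 1: few groups come near the boundary.} The subvector $(L_v)_{v\in w}$ depends only on the innovations in the cube of side $5\K$ concentric with $\Pi_w$. So the groups split into $5^d$ classes, in each of which the subvectors of $L$ are independent. The corresponding subvectors of $\bar\xi$ are uncorrelated, hence independent. For each class,
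\[
\varepsilon\le\prod_w\{1-\P(\phi_w(\bar\xi)>0)\}\le\exp\Big\{-\sum_w\P(\phi_w(\bar\xi)>0)\Big\}.
\]
The sum of $\P(\phi_w(\bar\xi)>0)$ over all groups is therefore at most $5^d\log(1/\varepsilon)$. Apply Lemma \ref{lem.ratio} to each group with $\sigma^2=c_0/2$, $s=3t/\sigma$ and $z=\sqrt{2\log V}$. Summing over the groups gives
\[
\sum_w\P(\phi_w(\bar\xi)>-3t)\le5^d\log(1/\varepsilon)\,\K^{C_1\eta}+1 .
\]
From now on let $\eta$ be so small that $C_1\eta\le\gamma/2$. By \eqref{eq.lambda} and $W\le\K^\gamma\ell^{M/2}$,
\begin{equation}\label{eq.few}
\K^{-\gamma+(M+1)\lambda}\sum_w\big\{\P(\phi_w(\bar\xi)>-3t)+\K^{-\rho}\big\}\to0 .
\end{equation}

\medskip\emph{Step 2: exceptional groups stay away from the boundary.} Let $A\in\mathcal A_w$ be determined by a cube of side at most $3\kappa\K$. Write $L=L'+L''$, where $L'$ is the contribution of the blocks that meet this cube. Then $L''$ is independent of $A$. These blocks cover at most $(4\kappa\K)^d$ sites, so $\Var(L'_v)\le C_1\kappa^d$ by \eqref{eq.varbar}. By \eqref{eq.bounded} and Bernstein's inequality,
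\[
\P(|L'_v|>t)\le2\exp\{-\eta^2\ell/(3C_1\kappa^d)\}.
\]
Choose $\kappa=\kappa(\eta)$ so small that the right side is $o(\K^{-C_0-d})$. Then the numbers $\pi_A=\P(\max_{v\in w}|L'_v|>t)$ satisfy $\sum_w\sum_{A\in\mathcal A_w}\pi_A\to0$. Now
\[
\P(A,\ \phi_w(L)>-t)\le\P(A)\,\P(\phi_w(L'')>-2t)+\pi_A\le\P(A)\,\P(\phi_w(L)>-3t)+2\pi_A .
\]
Proposition \ref{prop}(i), \eqref{eq.light} and \eqref{eq.few} give
\begin{equation}\label{eq.away}
\sum_w\P(A_w,\ \phi_w(L)>-t)\to0 .
\end{equation}

\medskip\emph{Step 3: conclusion.} Note that $D_w(1)=\max_{v\in w}|R_v-L_v|$. By Proposition \ref{prop}(ii) and (iv), \eqref{eq.away} and $W=o(W^*)$, with probability tending to one every group satisfies
\begin{equation}\label{eq.alt}
D_w(1)\le u,\qquad\text{or}\qquad D_w(1)\le t\ \text{ and }\ \phi_w(L)\le-t .
\end{equation}
In the second case both $\phi_w(L)\le-t$ and $\phi_w(R)\le0$, so the group violates none of the three inequalities in the next display. Hence, when \eqref{eq.alt} holds for all groups,
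\begin{equation}\label{eq.sandwich}
L\le y-u\quad\Longrightarrow\quad R\le y\quad\Longrightarrow\quad L\le y+u .
\end{equation}
By \eqref{eq.light} and Lemma \ref{lem.known}(i),
\[
|\P(R\le y)-\P(\bar\xi\le y)|\le C\eta+o(1),
\]
where $C$ does not depend on $\eta$. Since $\eta$ is arbitrary, the left side tends to zero uniformly over $\{y:\P(\bar\xi\le y)\ge\varepsilon\}$.

If $\P(\bar\xi\le y)<\varepsilon$, continuity gives $s>0$ with $\P(\bar\xi\le y+s)=\varepsilon$. Then $\P(R\le y)\le\P(R\le y+s)\le\varepsilon+o(1)$. The supremum over all $y$ is therefore at most $\varepsilon+o(1)$, and $\varepsilon$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{thm.sharp}}

Put $N=(2\K+1)^d$. Outside the cubes $B_v$, let $\epsilon_i=e_i$ be standard normal.

\medskip\emph{Case $\gamma_1<\gamma_2$.} Here $V\ge c\K^{\gamma_1}\ell^{M/2}$. Inside the cubes let $\epsilon_i=e_i=\zeta_i+h\varsigma_i$, where all the variables $\zeta_i,\varsigma_i$ are independent, $\zeta_i$ is standard normal, and
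\[
h=4\sqrt{N\log V},\qquad \P(\varsigma_i=1)=\P(\varsigma_i=-1)=\frac1{2NV},\qquad \P(\varsigma_i=0)=1-\frac1{NV}.
\]
Then $\E|h\varsigma_i|^M=4^MN^{M/2-1}(\log V)^{M/2}/V=O(1)$. The field is independent, so it satisfies Definition \ref{def.field}, and its variances are at least $1$.

Since $\Var(R_v)=1+16(\log V)/V\to1$, a union bound gives $\P(\max_v|\xi_v|>2\sqrt{\log V})\to0$. On the other hand, with probability tending to $e^{-1}$ exactly one $\varsigma_i$ is non-zero. Given this event, the corresponding $R_v$ is a standard normal variable plus $\pm4\sqrt{\log V}$. So $\liminf\P(\max_v|R_v|>2\sqrt{\log V})\ge e^{-1}>1/6$.

\medskip\emph{Case $\gamma_2\le\gamma_1$.} Here $V\ge c\K^{M\beta}$. Let all $e_i$ be standard normal, and put $Z_v=N^{-1/2}\sum_{i\in B_v}e_i$. Define $z$ by $2\bar\Phi(z)=1/V$. Then $z\to\infty$ and $z^2=O(\ell)$, and for fixed $s$,
\begin{equation}\label{eq.mills}
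\P(|Z_v|>z-s/z)\sim e^s/V .
\end{equation}
Let $\chi(x)=\operatorname{sign}(x)\min\{(|x|-z+1/z)_+,\,1/z\}$, and define
\[
\epsilon_i=e_i+N^{-1/2}\chi(Z_v),\qquad i\in B_v .
\]
The function $\chi$ is odd, bounded and $1$-Lipschitz, and it vanishes on $\{|x|\le z-1/z\}$. So $\epsilon_i$ is centred and has bounded moments. It does not depend on $e_k$ for $k\notin B_v$. For $k\in B_v\setminus\{i\}$, the exchangeability of $e_k$ and $e_k^\dagger$ gives
\[
\|\epsilon_i-\epsilon_i^{\{k\}}\|_M\le2N^{-1}\big\|(e_k-e_k^\dagger)\1\{|Z_v|>z-1/z\}\big\|_M .
\]
Given $Z_v$, the variable $e_k-e_k^\dagger$ is normal with mean $Z_v/\sqrt N$ and variance at most $2$. Since $z^2=o(N)$, \eqref{eq.mills} bounds the right side by
\[
CN^{-1}V^{-1/M}\le C\K^{-d-\beta}=C\K^{-\alpha}.
\]
As $|k-i|\le2\K$, Definition \ref{def.field} holds.

Different cubes are independent. For $i,j\in B_v$ we have $\E\epsilon_i\epsilon_j=\1\{i=j\}+\Delta/N$, where
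\[
0\le\Delta=\E\big[2Z_v\chi(Z_v)+\chi(Z_v)^2\big]\le C/V .
\]
So the eigenvalues of the covariance matrix are at least $1$, and $\Var(R_v)=1+\Delta$ with $z^2\Delta\to0$. Hence $\P(\max_v|\xi_v|\le z)\to e^{-1}$.

Finally $R_v=Z_v+\chi(Z_v)$, so $|R_v|\le z$ if and only if $|Z_v|\le z-1/(2z)$. By \eqref{eq.mills}, $\P(\max_v|R_v|\le z)\to e^{-\sqrt e}$. The difference $e^{-1}-e^{-\sqrt e}$ exceeds $0.17$. \qed

\section{Proofs of theorems in Section \ref{sec.theory}}

\begin{proof}[Proof of Theorem \ref{thm.mu}]
Both $\sum_hg(h)$ and $\sum_hg(h)^2$ are of exact order $\K^d$, so $s_\K\asymp\K^{d/2}$. Also $V\le W\K^d$. Hence the weights \eqref{eq.kernelweights} satisfy \eqref{eq.weights}. If $p(x)=p_v$, Assumption 1 gives, uniformly in $x$,
\[
|s_\K(\widehat\mu(x)-\mu(x))-R_v|\le C\K^{1+d/2}/\min_ln_l=o(\ell^{-1/2}).
\]
The Gaussian approximation follows from Theorem \ref{thm.GA} and Lemma \ref{lem.known}(i).

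Bernstein's inequality, \eqref{eq.bounded} and \eqref{eq.varbar} give $\max_v|L_v|=O_p(\sqrt\ell)$. Proposition \ref{prop}(ii) gives $\max_v|R_v-L_v|=O_p(\sqrt\ell)$. So $T=O_p(\sqrt\ell)$.
\end{proof}

The last argument does not use the lower bound on the variances. It therefore applies also to the estimators centred at all sites $i$ within distance $\K$ of some $p_v$, which occupy at most $3^dW$ windows. Over these sites,
\begin{equation}\label{eq.resid}
\max_i|\widehat\epsilon_i-\epsilon_i|=\max_i|\widehat\mu(i/n)-\mu(i/n)|=O_p(\K^{-d/2}\sqrt\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.boot}]
Adjoin the negatives of all the forms, as before. Use the construction of Section \ref{sec.light} with $\rho=\nu/(32d)$, and put
\[
\widehat R_v^*=\sum_ia_{i,v}f_i\widehat\epsilon_i,\qquad R_v^*=\sum_ia_{i,v}f_i\epsilon_i,\qquad L_v^*=\sum_ia_{i,v}f_i\bar\epsilon_i .
\]
Assumption 4 gives $\sum_j\Lambda_{ij}^2\le\sum_j\Lambda_{ij}\le C\B^d$ and $1-\Lambda_{ij}\le C|i-j|/\B$.

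\medskip\emph{Step 1: residuals.} Under $\P^*$, the variable $\widehat R_v^*-R_v^*$ is centred normal. By \eqref{eq.resid}, its variance is at most $C\B^d\max_i|\widehat\epsilon_i-\epsilon_i|^2=O_p(\ell\K^{-\nu})$. Hence
\begin{equation}\label{eq.step1}
\P^*\big(\max_v|\widehat R_v^*-R_v^*|>\K^{-\nu/4}\big)=o_p(1).
\end{equation}

\medskip\emph{Step 2: the bounded part.} Under $\P^*$, the vector $L^*$ is centred Gaussian with covariances
\[
\widehat\Sigma_{vv'}=\sum_{i,j}a_{i,v}a_{j,v'}\Lambda_{ij}\bar\epsilon_i\bar\epsilon_j .
\]
We have $|\bar\epsilon_i|\le2r^2$, and $\E\bar\epsilon_i\bar\epsilon_j=0$ when $|i-j|\ge r^2$. Also $\sum_i|a_{i,v}a_{i+h,v'}|\le1$ for each $h$. Therefore
\[
|\E\widehat\Sigma_{vv'}-\Cov(L_v,L_{v'})|\le Cr^{2d+6}/\B\le C\K^{-3\nu/4}.
\]
To bound the fluctuation, apply Lemma \ref{lem.burk} with whole blocks as the independent variables. For any $q\ge2$ and any $i$, the lemma and the Cauchy--Schwarz inequality within blocks give
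\[
\Big\|\sum_j\Lambda_{ij}a_{j,v'}\bar\epsilon_j\Big\|_q\le C_qr^{d+2}b\B^{d/2}.
\]
For a block $Q$,
\[
\widehat\Sigma_{vv'}-\widehat\Sigma_{vv'}^Q=\sum_{i\in Q}a_{i,v}(\bar\epsilon_i-\bar\epsilon_i^Q)\sum_j\Lambda_{ij}a_{j,v'}\bar\epsilon_j+\sum_{j\in Q}a_{j,v'}(\bar\epsilon_j-\bar\epsilon_j^Q)\sum_i\Lambda_{ij}a_{i,v}\bar\epsilon_i^Q .
\]
This has $L^q$ norm at most $C_qr^{3d+4}b^2\B^{d/2}$, and it is non-zero for at most $C\K^d$ blocks. A second use of the lemma yields
\[
\|\widehat\Sigma_{vv'}-\E\widehat\Sigma_{vv'}\|_q\le C_qr^{3d+4}(\B/\K)^{d/2}\le C_q\K^{-\nu/4}.
\]
Taking $q$ large, the event $\Omega=\{\max_{v,v'}|\widehat\Sigma_{vv'}-\Cov(L_v,L_{v'})|\le\K^{-\nu/5}\}$ has probability tending to one. On $\Omega$, Lemma \ref{lem.known}(ii) gives
\begin{equation}\label{eq.step2}
\sup_y|\P^*(L^*\le y)-\P(\bar\xi\le y)|\le\K^{-\rho},
\end{equation}
and the same bound holds for subvectors.

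\medskip\emph{Step 3: the remainder.} Let $y=y(\K)$ be a deterministic sequence with $\P(\bar\xi\le y)\ge\varepsilon$. Define $t,u,\phi_w$ as in Section \ref{sec.mainproof}, and take $\kappa=1/2$. Let $f^\circ_i$ be the point of $[-\ell,\ell]$ nearest to $f_i$. Only polynomially many sites are involved, so with probability tending to one $f^\circ_i=f_i$ at all of them. Proposition \ref{prop} applies to $f^\circ$.

The events $A_w$, $E_w$ and $\Omega$ depend only on the innovations. Conditioning on the innovations and using \eqref{eq.step2},
\[
\P\big(\Omega,\ A_w\cup E_w,\ \phi_w(L^*)>-t\big)\le\P(A_w\cup E_w)\big\{\P(\phi_w(\bar\xi)>-t)+\K^{-\rho}\big\}.
\]
By Proposition \ref{prop}(i) and \eqref{eq.few}, the sum of these terms over $w$ tends to zero. Together with parts (ii) and (iii) of the proposition, this shows that, with probability tending to one, all groups satisfy \eqref{eq.alt} with $D_w(f)$ and $L^*$ in place of $D_w(1)$ and $L$. By Markov's inequality, \eqref{eq.sandwich} then holds for $R^*$ and $L^*$ with $\P^*$-probability $1-o_p(1)$. Using \eqref{eq.step2} and Lemma \ref{lem.known}(i), and letting $\eta\to0$, we obtain
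\begin{equation}\label{eq.step3}
\P^*(R^*\le y)-\P(\bar\xi\le y)=o_p(1).
\end{equation}

\medskip\emph{Step 4: uniformity and coverage.} The function $F_0(z)=\P(\max_v|\xi_v|\le z)$ is continuous. Fix an integer $k$, and choose $z_j$ with $F_0(z_j)=j/k$ for $0<j<k$. Apply \eqref{eq.step3} to the two vectors $y$ with all coordinates equal to $z_j+\K^{-\nu/4}$ or to $z_j-\K^{-\nu/4}$. With \eqref{eq.step1}, \eqref{eq.light} and Lemma \ref{lem.known}(i), this gives $\P^*(T^*\le z_j)=j/k+o_p(1)$. By monotonicity,
\[
\sup_z|\P^*(T^*\le z)-F_0(z)|\le1/k+o_p(1).
\]
Since $k$ is arbitrary, the first assertion follows.

For each small $\varepsilon>0$, with probability tending to one, $C^*_{1-a}$ therefore lies between the quantiles of $F_0$ of orders $1-a-\varepsilon$ and $1-a+\varepsilon$. Theorem \ref{thm.mu} now gives $\P(T\le C^*_{1-a})\to1-a$.
\end{proof}

\end{document}
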